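# The optimal number of cusps for detecting the index of a $p$-adic curve by geometrically abelian fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a curve of genus $g$ over a $p$-adic local field $k$. For every open $U\subseteq X$ we compute the order of the extension class of the geometrically abelian fundamental group of $U$. For $g\ge2$, this order equals the index of $X$ for some $U$ with at most $4g-4$ geometric cusps if $p\mid g-1$, and at most $2g-2$ otherwise. These bounds are optimal for every $k$ and $g$. One can also take for $U$ the complement of a single closed point, but its degree cannot in general be bounded in terms of $k$ and $g$. Over a number field, assuming finiteness of the Tate–Shafarevich group, one closed point of degree $4g-4$ decides whether the index is $1$.

## §0. Introduction/Main Results

Throughout, $k$ is a field of characteristic zero, $\bar k$ is an algebraic closure, and $G_k=\operatorname{Gal}(\bar k/k)$. We denote by $X$ a $k$-curve of genus $g\ge1$, always proper, smooth and geometrically connected, with jacobian $J$ and canonical class $\omega$. A bar indicates base change to $\bar k$. For a non-empty open $U=X\setminus S$ put $\Delta_U=\pi_1(\bar U)^{\rm ab}$. The geometrically abelian quotient of $\pi_1(U)$ is an extension
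$$1\to\Delta_U\to\pi_1(U)^{(\rm ab)}\to G_k\to1.\tag{1}$$
Let $c_U\in H^2(G_k,\Delta_U)$ be its class in continuous cohomology, and let $o(U)$ be the order of $c_U$. Thus (1) splits exactly when $o(U)=1$. The number of geometric cusps of $U$ is $\deg S=\#S(\bar k)$.

The *index* (resp. *period*) of $X$ is the least positive degree of a divisor on $X$ (resp. of a class in $\operatorname{Pic}_X(k)=\operatorname{Pic}(\bar X)^{G_k}$). By restriction and corestriction, $o(U)$ divides the index.

Suppose that $k$ is a $p$-adic local field, that is, a finite extension of $\mathbb Q_p$. The analogue of (1) for the function field splits if and only if $\operatorname{index}(X)=1$ ([Esnault-Wittenberg], Remark 2.3(ii)). For $U=X$ this fails ([Harari-Szamuely], §3). Theorem A of [Saïdi] provides an affine $U$ for which a splitting of (1) forces period $1$ and index at most $2$. Recently [Choi] (Corollary 1.6 and Theorem 1.7) obtained index $1$, for any $U$ such that $\operatorname{Pic}(U)$ has trivial profinite completion. In both works the divisors on $S$ must topologically generate an open subgroup of $J(k)$, so at least $g[k:\mathbb Q_p]+1$ closed points are removed. We determine how much has to be removed, and we recover the index itself.

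Let $\delta:\operatorname{Pic}_X(k)\to\operatorname{Br}(k)$ be the Brauer obstruction. Its kernel is $\operatorname{Pic}(X)$ and its image is $\ker(\operatorname{Br}(k)\to\operatorname{Br}(X))$. Let $\langle S\rangle\subseteq\operatorname{Pic}(X)$ be the subgroup generated by the closed points of $S$, and put
$$\operatorname{Sat}(S)=\{L\in\operatorname{Pic}_X(k): mL\in\langle S\rangle\text{ for some }m\ge1\}.$$
Our main result is the following.

**Theorem A.** *Let $k$ be a $p$-adic local field.*

**(i)** *For every non-empty open $U=X\setminus S$ one has $o(U)=\#\delta(\operatorname{Sat}(S))$.*

**(ii)** *There is an affine open $U=X\setminus S$ with $o(U)=\operatorname{index}(X)$ and*
$$\deg S\le\begin{cases}4g-4&\text{if }g\ge2\text{ and }p\mid g-1,\\ 2g-2&\text{if }g\ge2\text{ and }p\nmid g-1,\\ 2\operatorname{index}(X)&\text{if }g=1.\end{cases}$$
*For this $U$, the sequence (1) splits if and only if $\operatorname{index}(X)=1$.*

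The second result shows that these bounds cannot be lowered.

**Theorem B.** *Let $k$ be any $p$-adic local field.*

**(i)** *For every $g\ge2$ there is a curve $X/k$ of genus $g$ and index $2g-2$ with $o(X)<2g-2$. Hence $o(X\setminus S)=\operatorname{index}(X)$ requires $\deg S\ge2g-2$. If $p\mid g-1$, one can choose $X$ so that $o(X\setminus S)$ is prime to $p$ whenever $\deg S<4g-4$.*

**(ii)** *For every multiple $d$ of $p$ there is a curve $X/k$ of genus $1$ and index $d$ such that $o(X\setminus S)$ is prime to $p$ whenever $\deg S<2d$.*

When $p=2$ and $g=2^a+1\ge3$, the sequence (1) for the curve in (i) therefore splits for every $U$ with fewer than $4g-4$ cusps. In these genera the bound is optimal even for the last assertion of Theorem A. We do not determine the optimal bound for that weaker assertion in all genera.

One may count closed points instead of geometric cusps. The strongest statement to hope for is that a single closed point of bounded degree suffices. We decide this for every $k$ and every $g\ge2$.

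**Theorem C.** *Let $k$ be a $p$-adic local field.*

**(i)** *Every $X$ has a closed point $x$ with $o(X\setminus\{x\})=\operatorname{index}(X)$.*

**(ii)** *If $g=2$ or $p\nmid2g-2$, one can take $\deg x\le2g-2$.*

**(iii)** *If $g\ge3$ and $p\mid2g-2$, then for every $N$ there is a curve $X/k$ of genus $g$ and index $p$ such that (1) splits for $U=X\setminus\{x\}$ whenever $\deg x\le N$.*

Over number fields a bound does exist. Under the same hypothesis, the next result replaces the function field in [Esnault-Wittenberg], Theorem 2.1, by the complement of one point.

**Theorem D.** *Let $k$ be a number field, let $g\ge2$, and assume that the Tate–Shafarevich group of $J$ is finite. There is a closed point $x$ of degree $4g-4$ such that (1) splits for $U=X\setminus\{x\}$ if and only if $\operatorname{index}(X)=1$.*

Several ideas come from earlier work. Theorem A(i) extends [Stix], Proposition 12, and for $U=X$ its splitting criterion is Tate dual to [Harari-Szamuely], Theorem 1.2. Curves with prescribed period and index were constructed in [Sharif], and degenerate curves are used to control the index in [Clark]. What is added in §2 is the control of $o(U)$. Lemma 3.1 borrows a device from the theory of Skolem problems (cf. [Moret-Bailly]), and the last step of §4 follows [Esnault-Wittenberg]. The announced proof of the $p$-adic section conjecture [OpenAI] concerns the full fundamental group and is not used.

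## §1. Proof of Theorem A

We begin with a computation valid over any field of characteristic zero.

**Lemma 1.1.** *Let $U=X\setminus S$ and $m\ge1$. Inside $H^2(G_k,\mu_m)=\operatorname{Br}(k)[m]$ one has*
$$\{\phi_*c_U:\phi\in\operatorname{Hom}_{G_k}(\Delta_U,\mu_m)\}=\delta(\{L\in\operatorname{Pic}_X(k):mL\in\langle S\rangle\}).$$

*Proof.* By Kummer theory, $\operatorname{Hom}(\Delta_U,\mu_m)$ consists of the classes modulo $m$-th powers of those $f\in\bar k(X)^\times$ whose divisor is divisible by $m$ on $\bar U$.

Suppose that the class $\phi$ of $f$ is invariant, say $\sigma f/f=h_\sigma^m$, with $h_\sigma$ locally constant in $\sigma$ and $h_1=1$. Then $\operatorname{div}f$ is invariant modulo $m$. Hence $\operatorname{div}f=mE-D$, where $D$ is a $k$-rational divisor supported on $S$, and $\sigma E-E=\operatorname{div}h_\sigma$. So $L=[E]$ is invariant and $mL\in\langle S\rangle$. Conversely, given such an $L=[E]$, choose $f$ with divisor $mE-D$. The divisor of $\sigma f/f$ is $m$ times a principal divisor, so $\sigma f/f$ is an $m$-th power and $f$ defines an invariant $\phi$.

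By definition, $\delta(L)$ is represented up to sign by the cocycle
$$a(\sigma,\tau)=h_\sigma\,\sigma(h_\tau)\,h_{\sigma\tau}^{-1}\in\mu_m.$$
Fix a root $y=f^{1/m}$. For $\gamma\in\pi_1(U)$ above $\sigma$, write $\gamma(y)=b(\gamma)h_\sigma y$ with $b(\gamma)\in\mu_m$. The cochain $b$ extends $\phi$, and its coboundary is the inflation of $a^{-1}$. Thus $\pm\delta(L)$ is the image of $\phi$ under the Hochschild–Serre differential
$$d_2:H^1(\bar U,\mu_m)^{G_k}\to H^2(G_k,\mu_m).$$
Finally $d_2(\phi)=\pm\phi_*c_U$ ([NSW], Theorems 2.4.3 and 2.4.4). ∎

From now until the end of §3, $k$ is a $p$-adic local field with uniformiser $\pi$ and normalised valuation $v$. Write $I$ and $P$ for the index and the period of $X$. We use the theorems of Roquette and Lichtenbaum ([Lichtenbaum], Theorems 3 and 7, in the form of [Stix], Theorems 9 and 10):
$$\#\delta(\operatorname{Pic}_X(k))=I,\quad\#\delta(J(k))=P,\quad P\mid g-1,\quad I\in\{P,2P\},\quad I\mid g-1+P.\tag{2}$$
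The two images are cyclic, since $\operatorname{Br}(k)=\mathbb Q/\mathbb Z$. Note that $\delta(L)\in\delta(J(k))$ if and only if $I\mid\deg L$. If $I=2P$, then $g-1$ is an odd multiple of $P$. We also use that $J(k)$ is the direct sum of a finite group and $\mathbb Z_p^{\,g[k:\mathbb Q_p]}$ ([Mattuck]), and that a line bundle of degree at least $g$ has a non-zero section.

*Proof of Theorem A(i).* Let $o_m(U)$ be the order of the image of $c_U$ in $H^2(G_k,\Delta_U/m)$. By local duality this group is dual to $\operatorname{Hom}_{G_k}(\Delta_U,\mu_m)$. Lemma 1.1 therefore gives
$$o_m(U)=\#\delta(\{L:mL\in\langle S\rangle\}).\tag{3}$$
The groups $H^1(G_k,\Delta_U/m)$ are finite, so $H^2(G_k,\Delta_U)=\varprojlim_mH^2(G_k,\Delta_U/m)$. Hence $o(U)$ is the least common multiple of the $o_m(U)$, and (i) follows. ∎

In particular $o(X)=\#\delta(J(k)_{\rm tors})$, which divides $P$.

**Lemma 1.2.** **(i)** *If $S\ne\emptyset$, then $I/o(X\setminus S)$ is a power of $p$.*

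**(ii)** *Assume that $p\mid P$ and $p\nmid o(X)$. Then $p\nmid o(X\setminus\{x\})$ for every closed point $x$ of degree $I$.*

*Proof.* (i) Let $x\in S$ have degree $p^ad$ with $p\nmid d$, and let $L\in\operatorname{Pic}_X(k)$. We can write $p^adL-(\deg L)x=dM+\tau$, with $\tau$ torsion and $M$ in the free $\mathbb Z_p$-summand of $J(k)$. Then $p^aL-M\in\operatorname{Sat}(S)$, and $\delta(M)$ has $p$-power order. So $\delta(\operatorname{Pic}_X(k))/\delta(\operatorname{Sat}(S))$ is a $p$-group.

(ii) The degree map on $\operatorname{Sat}(x)$ has kernel $J(k)_{\rm tors}$, and its image lies between $I\mathbb Z$ and $P\mathbb Z$. If the image is $I\mathbb Z$, then $o(X\setminus\{x\})=o(X)$. Otherwise $I=2P$, and $\operatorname{Sat}(x)$ is generated by torsion and by a class $L$ of degree $P$ with $2L-x$ torsion. Hence $2\delta(L)$ has order prime to $p$, which suffices if $p$ is odd.

If $p=2$, this second case cannot occur. Indeed, $\delta(L)$ lies outside the subgroup of index $2$ in a cyclic group of order $2P$. As $4\mid2P$, the order of $\delta(L)$ is divisible by $4$. ∎

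*Proof of Theorem A(ii).* Choose $L$ with $\delta(L)$ of order $I$. Then $IL\in\operatorname{Pic}(X)$. Let $D_1$ be an effective canonical divisor if $g\ge2$, and an effective divisor of degree $I$ if $g=1$. We choose a second effective divisor $D_2$ of the same degree as follows.

If $I=P$, which is always so when $g=1$, we may take $L\in J(k)$. Choose $D_2\sim D_1+IL$.

If $I=2P$, both $\deg L$ and $g-1$ are odd multiples of $P$. After adding a line bundle to $L$, we may assume $\deg L=g-1$. Then $IL-(P-1)\omega$ has degree $2g-2$, and we choose $D_2$ in this class.

In both cases $IL\in\langle S\rangle$ for $S=\operatorname{Supp}(D_1+D_2)$, so $o(X\setminus S)=I$. This gives the bounds $4g-4$ and $2I$.

It remains to treat $g\ge2$ with $p\nmid g-1$, so that $p\nmid P$. If $p\nmid I$, any non-empty $S$ works by Lemma 1.2(i), for example a point in the support of $D_1$. Otherwise $p=2$, $P$ is odd and $I=2P$. Choose $L$ with $\delta(L)$ of order $2$. Then $\delta(L)\notin\delta(J(k))$, so again we may assume $\deg L=g-1$. The line bundle $2L$ has degree $2g-2$. Let $S$ be the support of an effective divisor in this class. Then $o(X\setminus S)$ is even, and it equals $I$ by Lemma 1.2(i). ∎

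**Remark 1.3.** For $S=\operatorname{Supp}(D_1+D_2)$, formula (3) gives $o_I(U)=I$. So the finite quotient $\Delta_U/I$ already detects the index.

The construction needs no generators of $J(k)$. Let $\ell/k$ be unramified of degree $I$, with Frobenius $\sigma$. By (2), the cyclic algebra $(\ell/k,\pi)$ splits over $k(X)$, so $\pi$ is the norm of some $f\in\ell(X)$. Then $\operatorname{div}f=\sigma E-E$ for some divisor $E$, and $\delta([E])$ has order $I$. Given $f$ and a divisor of degree $I$, one obtains $S$ by Riemann–Roch computations.

## §2. Proof of Theorem B

The examples are smoothings of nodal curves built from curves of genus one.

**Lemma 2.1.** *For every $d\ge1$ there is a curve $C/k$ of genus one and index $d$ with the following properties. It has a closed point whose residue field is the unramified extension $\ell/k$ of degree $d$. Moreover $o(C)$ is prime to $p$, and so is $o(C\setminus\{Q\})$ for every closed point $Q$ of degree $d$.*

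*Proof.* Choose a homomorphism $\lambda:k^\times\to\mathbb Z_p$ and a unit $u$ with $\lambda(\pi)=0$ and $\lambda(u)=1$. Let $E$ be the Tate curve with parameter $q=\pi^du$. The character $\chi(y)=v(y)/d\bmod\mathbb Z$ of $E(k)=k^\times/q^{\mathbb Z}$ has order $d$, and its kernel is $N_{\ell/k}E(\ell)$.

Tate duality identifies $H^1(k,E)$ with the character group of $E(k)$, and restriction with composition with the norm ([Milne], I.3). So $\chi$ defines a torsor $C$ of period $d$ with $C(\ell)\ne\emptyset$. Its index is therefore $d$, and an $\ell$-point has residue field $\ell$.

The subgroup $\operatorname{Pic}^0(C)\subseteq E(k)$ has index $d$ by (2). It contains the norms from $\operatorname{Pic}^0(C_\ell)=E(\ell)$, so it equals $\ker\chi$. Hence $o(C)=\#\chi(E(k)_{\rm tors})$. If $y^m=q^j$ with $m\ge1$, then $v(y)/d=j/m=\lambda(y)\in\mathbb Z_p$. Thus $o(C)$ is prime to $p$. The last assertion follows from Lemma 1.2(ii) if $p\mid d$, and is clear otherwise. ∎

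Let $X_0$ be a stable curve of genus $g\ge2$ over $k$. A *smoothing* of $X_0$ is a family of stable curves $\mathcal X\to T$ over a smooth $k$-curve, with fibre $X_0$ at a point $0\in T(k)$, which is smooth over $T\setminus\{0\}$. Its fibres are denoted $X_t$. We shall use the following compactness statement.

($*$) Let $t_i\to0$ in $T(k)$, and let $x_i\in X_{t_i}$ be closed points of bounded degree. After passing to a subsequence, the $x_i$ have a common residue field $\ell$ and converge to a point of $X_0(\ell)$.

This holds because $k$ has finitely many extensions of each degree and $\mathcal X\to T$ is proper.

**Lemma 2.2.** *Assume that $X_0$ has a smooth closed point of degree $d$, and that all closed points of its normalisation have degree divisible by $d$. Then there are a smoothing and a sequence $t_i\to0$ in $T(k)\setminus\{0\}$ with $\operatorname{index}(X_{t_i})=d$ for all $i$.*

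*Proof.* A node $z$ has local equation $u^2-a_zw^2=0$ over $k(z)$. Choose $b_z\in k(z)^\times$, such that the quaternion algebra $(a_z,b_z)$ is non-split whenever $a_z$ is not a square.

The Hilbert scheme of tricanonically embedded stable curves is smooth, and its tangent space at $X_0$ surjects onto the first-order deformations of the nodes ([Deligne-Mumford], §1). Take a curve $T$ in it through $X_0$ with a suitable tangent direction, and let $t$ be a local parameter at $0$. This gives a smoothing whose equation, on an étale neighbourhood of $z$ with residue field $k(z)$, is
$$u^2-a_zw^2=b_zt+O(t^2).$$
Choose $t_i\to0$ at which the parameter is a non-zero square in $k$. The smooth point of degree $d$ deforms, so $\operatorname{index}(X_{t_i})$ divides $d$ for large $i$.

A smooth curve of genus $g\ge2$ and index $I$ has effective divisors of degrees $2g-2$ and $2g-2+I$. So $I$ is the greatest common divisor of the degrees of its closed points of degree at most $4g-4$. By ($*$), it suffices to show that $d\mid[\ell:k]$ whenever points of $X_{t_i}(\ell)$ converge to some $x_0\in X_0(\ell)$.

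This is clear if $x_0$ lifts to an $\ell$-point of the normalisation. Otherwise $x_0$ lies over a node $z$ at which $a_z$ is not a square. Units close to $1$ are squares, so the local equation shows that $(a_z,b_z)$ splits over $\ell$. Hence $2\deg z$ divides $[\ell:k]$. But $2\deg z$ is the degree of the point of the normalisation above $z$, so it is divisible by $d$. ∎

Next we show that splitting modulo $m$ is an open condition, even when the curve degenerates.

**Lemma 2.3.** *Let $f:\mathcal U\to B$ be a smooth morphism of separated $k$-schemes of finite type, whose fibres are geometrically connected curves. If $b_0\in B(k)$ and $o_m(\mathcal U_{b_0})=1$, then $o_m(\mathcal U_b)=1$ for all $b$ in a $p$-adic neighbourhood of $b_0$.*

*Proof.* We use base change, the trace map and Poincaré duality for $Rf_!$ ([SGA4], XVII and XVIII). Put $\mathcal F=R^1f_!\mu_m$. We have $R^2f_!\mu_m=\mathbb Z/m$, and the higher direct images vanish. So the complex $\tau_{\ge1}Rf_!\mu_m$ defines a class
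$$\gamma\in\operatorname{Ext}^2_{\mathbb Z/m}(\mathbb Z/m,\mathcal F)=H^2(B,\mathcal F),$$
whose formation commutes with base change.

Let $b\in B(k)$ and $U=\mathcal U_b$. The complex $R\Gamma(\bar U,\mu_m)$ is the $\mu_m$-dual of $R\Gamma_c(\bar U,\mu_m)[2]$. This identifies $\mathcal F_b$ with $\Delta_U/m$, and gives $\phi_*\gamma_b=\pm d_2(\phi)=\pm\phi_*c_U$ for all $\phi\in\operatorname{Hom}_{G_k}(\Delta_U,\mu_m)$. By local duality, $\gamma_b=0$ if and only if $o_m(U)=1$.

The étale cohomology of a henselian local scheme is that of its closed point. As $\gamma_{b_0}=0$, the class $\gamma$ vanishes on an étale neighbourhood $B'\to B$ having a $k$-point above $b_0$. The image of $B'(k)$ is the required neighbourhood. ∎

Let $\Lambda$ be the first integral homology group of the dual graph of $\bar X_0$. We call $X_0$ *anisotropic* if $\Lambda^{G_k}=0$.

**Lemma 2.4.** *For a smoothing of an anisotropic $X_0$, there is a power $p^e$ which kills the $p$-primary torsion of $\operatorname{Jac}(X_t)(k)$ for all $t\ne0$ close to $0$.*

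*Proof.* The relative jacobian is a semi-abelian scheme over $T$, and the torus in its fibre $J_0$ at $0$ has character group $\Lambda$ ([BLR], 9.2/8 and 9.4/1). The number
$$c=\#J_0(k)_{\rm tors}\cdot\#H^1(G_k,\Lambda)$$
is finite. Fix $m=p^e>c$.

Let $R$ be the henselisation of $T$ at $0$. The finite and toric parts of the $m$-torsion of the relative jacobian are finite étale over $R$, hence pulled back from $k$. On the generic fibre they are exact annihilators for the Weil pairing, by Grothendieck's orthogonality theorem ([SGA7], IX, 2.4 and 11.6). So the $m$-torsion of the generic fibre is an extension of $\Lambda/m$ by $J_0[m]$. Spreading out to an étale neighbourhood of $0$ gives exact sequences of $G_k$-modules
$$0\to J_0[m]\to\operatorname{Jac}(X_t)[m]\to\Lambda/m\to0$$
for all $t\ne0$ close to $0$.

Since $\Lambda^{G_k}=0$, the group $(\Lambda/m)^{G_k}$ embeds in $H^1(G_k,\Lambda)$. Hence $\#\operatorname{Jac}(X_t)(k)[m]\le c<m$, and there is no rational point of order $m$. ∎

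**Proposition 2.5.** *Consider a smoothing of an anisotropic $X_0$, and a sequence $t_i\to0$ in $T(k)\setminus\{0\}$. Let $Z$ be a geometrically irreducible component of $X_0$, and let $Z^\circ$ be its intersection with the smooth locus of $X_0$. Assume $p\nmid o(Z^\circ)$.*

**(i)** *For large $i$ one has $p\nmid o(X_{t_i})$.*

**(ii)** *Let $\ell/k$ be finite, and let $x_i\in X_{t_i}(\ell)$ converge to a point $x_0$ outside $Z^\circ$. Then $p\nmid o(X_{t_i}\setminus\{x_i\})$ for large $i$.*

*Proof.* In (i) put $S_i=\emptyset$ and $\ell=k$. In (ii) let $S_i$ be the closed point underlying $x_i$. The group $\operatorname{Sat}(S_i)/\langle S_i\rangle$ is an extension of a cyclic group of order dividing $[\ell:k]$ by $\operatorname{Jac}(X_{t_i})(k)_{\rm tors}$. By Lemma 2.4, one power $m$ of $p$ kills its $p$-primary part for all large $i$. By (3), the $p$-part of $o(X_{t_i}\setminus S_i)$ is then $o_m(X_{t_i}\setminus S_i)$. Also $o_m(Z^\circ)=1$.

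For (i), apply Lemma 2.3 to $\mathcal X\setminus(X_0\setminus Z^\circ)\to T$.

For (ii), let $B$ be the Weil restriction of $\mathcal X_\ell$ along $T_\ell\to T$. Its $k$-points are the pairs $(t,x)$ with $t\in T(k)$ and $x\in X_t(\ell)$. Remove from $\mathcal X\times_TB$ the inverse image of $X_0\setminus Z^\circ$, and also the image of the universal point $B_\ell\to\mathcal X\times_TB$. The latter is closed, because $B_\ell$ is finite over $B$. What remains is smooth over $B$ with geometrically connected fibres. Its fibre at $(0,x_0)$ is $Z^\circ$, and its fibre at $(t_i,x_i)$ is $X_{t_i}\setminus S_i$. Lemma 2.3 applies again. ∎

*Proof of Theorem B.* Assertion (ii) is Lemma 2.1, since a set $S$ with $\deg S<2d$ is empty or is one closed point of degree $d$.

For (i), apply Lemma 2.1 with $d=2g-2$, and let $Q\in C$ have unramified residue field $\ell$ of degree $d$. Let $\ell'\subset\ell$ be the subfield of index $2$. Form $X_0$ by pinching $C$ along $\operatorname{Spec}\ell\to\operatorname{Spec}\ell'$. Geometrically this identifies the $2g-2$ points of $Q$ in pairs, so $X_0$ is stable of genus $g$. The module $\Lambda$ is induced from the non-trivial character of $\operatorname{Gal}(\ell/\ell')$, so $X_0$ is anisotropic. Any other member of $|Q|$ is a smooth closed point of $X_0$ of degree $d$.

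By Lemma 2.2, and by Proposition 2.5(i) with $Z^\circ=C\setminus\{Q\}$, some fibre $X$ of a smoothing has index $2g-2$ and satisfies $p\nmid o(X)$. By (2) its period is $g-1$, so $o(X)\le g-1$.

Suppose that $p\mid g-1$ and $\deg S<4g-4$. Then $S$ is empty or is one closed point of degree $2g-2$, and Lemma 1.2(ii) gives $p\nmid o(X\setminus S)$. ∎

## §3. Proof of Theorem C

The first assertion rests on the following lemma.

**Lemma 3.1.** *For every $L\in\operatorname{Pic}_X(k)$ of positive degree there is a closed point $x$ with $L\in\operatorname{Sat}(x)$.*

*Proof.* We may replace $L$ by a multiple which is a very ample line bundle. We shall find $x\sim rL$ when $X$ has a rational point $z$. The general case follows by applying this over a finite extension of $k$ and pushing the relation forward to $X$.

Choose $E\in|L|$ not containing $z$. Choose a closed rigid disc $\operatorname{Sp}k\langle w\rangle\subset X^{\rm an}$, centred at $z$ and disjoint from $E$. Put $n=2g-1$. The effective divisors of degree $n$ supported in $|w|<1$ form a neighbourhood of $nz$ in $(\operatorname{Sym}^nX)(k)$. The map $\operatorname{Sym}^nX\to\operatorname{Pic}^n_X$ is smooth, so their classes cover $nz+W$ for some open subgroup $W\subseteq J(k)$.

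Choose $r$ such that $r(L-(\deg L)z)\in W$ and $m:=r\deg L\ge n$. Then $rL$ contains an effective divisor $D$ of degree $m$ supported in $|w|<1$. Let $f$ be a function with divisor $D-rE$, scaled to have Gauss norm $1$ in $k\langle w\rangle$. By Weierstrass preparation, its reduction is a non-zero multiple of $w^m$.

The function $f_1=f-f(z)+\pi$ has the same reduction and has constant term $\pi$. It is therefore a unit times an Eisenstein polynomial of degree $m$. So $f_1$ vanishes at a closed point $x$ of degree $m$. Its polar divisor $rE$ also has degree $m$, whence $x\sim rE$. ∎

*Proof of Theorem C(i) and (ii).* Choose $L$ with $\delta(L)$ of order $I$, and add a line bundle to make its degree positive. Lemma 3.1 and Theorem A(i) give (i).

For (ii), if $p\nmid I$ we take any point in the support of an effective canonical divisor and use Lemma 1.2(i). The only other case is $g=2$ with $I=2$. There Theorem A(ii) gives a non-empty $S$ with $\deg S\le2$, which must be a single closed point. ∎

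*Proof of Theorem C(iii).* Write $g-1=rp+\varepsilon$, where $\varepsilon=0$ if $p\mid g-1$, and $\varepsilon=1$ otherwise (in which case $p=2$). Since $g\ge3$, we have $r\ge1$.

Take $C$ as in Lemma 2.1 with $d=p$. Choose distinct members $Q_1,\dots,Q_4$ of one complete linear system of degree $p$ on $C$. They are closed points, since $C$ has index $p$. Take copies $C_0,\dots,C_r$ of $C$. Glue $C_{j-1}$ to $C_j$ along $Q_1$ for odd $j$, and along $Q_2$ for even $j$. If $\varepsilon=1$, also pinch $Q_3\in C_0$ to a rational node. The resulting curve $X_0$ is stable with $rp+\varepsilon$ geometric nodes, so it has genus $g$.

The curve $X_0$ is anisotropic. Indeed, an invariant cycle in the dual graph has the same coefficient on the $p$ edges from $C_{j-1}$ to $C_j$. This coefficient vanishes, because removing these edges disconnects the graph. The loop, if present, is reversed by Galois, so its coefficient vanishes too.

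For each component $Z$, the curve $Z^\circ$ is the complement in $C$ of a non-empty subset of $\{Q_1,Q_2,Q_3\}$. These points are linearly equivalent. So Theorem A(i) gives $o(Z^\circ)=o(C\setminus\{Q_1\})$, which is prime to $p$.

Since $Q_4$ gives a smooth point of $X_0$ of degree $p$, Lemma 2.2 provides fibres $X_{t_i}$ of index $p$. Suppose that infinitely many of them have a closed point $x_i$ of degree at most $N$ for which (1) does not split. Then $o(X_{t_i}\setminus\{x_i\})=p$. By ($*$) we may assume that $x_i\to x_0\in X_0(\ell)$. There are at least two components $Z$, and the sets $Z^\circ$ are pairwise disjoint, so one of them misses $x_0$. This contradicts Proposition 2.5(ii). Thus $X=X_{t_i}$ has the required property for large $i$. ∎

## §4. Proof of Theorem D

We need a version of the construction of §1 that is stable under approximation.

**Lemma 4.1.** *Let $k$ be a $p$-adic local field or $\mathbb R$, let $g\ge2$, let $L\in\operatorname{Pic}_X(k)$, and let $n\ge1$. There is a non-empty open set $\Omega\subseteq|2\omega|(k)$ such that $\operatorname{Sat}(\operatorname{Supp}D)$ meets $L+n\operatorname{Pic}^0(X)$ for every $D\in\Omega$.*

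*Proof.* Put $I=\operatorname{index}(X)$ and $N=(2g-2)I$. The set
$$W=N\big(L+n\operatorname{Pic}^0(X)\big)-I(\deg L)\,\omega$$
is contained in $\operatorname{Pic}^0(X)$. It is a coset of a subgroup of finite index of $J(k)$, hence open.

Let $Y$ be the variety of triples $(M,D_1,D_2)$ with $M\in J\setminus\{0\}$, $D_1\in|\omega+M|$ and $D_2\in|\omega-M|$. It is smooth over $J\setminus\{0\}$, with geometric fibres $\mathbb P^{g-2}\times\mathbb P^{g-2}$. So it is geometrically irreducible of dimension $3g-4$. The map $Y\to|2\omega|\cong\mathbb P^{3g-4}$ given by $D_1+D_2$ is quasi-finite, hence generically étale.

The $k$-points of $Y$ above $W$ form a non-empty open set, which is therefore Zariski dense. Its image in $|2\omega|(k)$ thus contains a non-empty open set $\Omega$. For $D=D_1+D_2\in\Omega$, the group $\langle\operatorname{Supp}D\rangle$ contains $2\omega$ and $D_1-D_2=2M$, with $M\in W$. So it contains $2NL'$ for some $L'\in L+n\operatorname{Pic}^0(X)$. ∎

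*Proof of Theorem D.* Now $k$ is a number field, and a subscript $v$ denotes base change to the completion at a place $v$.

The system $|2\omega|$ has no base points. Its universal divisor is therefore a projective bundle over $X$, and so is irreducible. By Hilbert's irreducibility theorem with weak approximation ([Serre], §§3.3–3.5), there is a member of $|2\omega|$ which is a closed point $x$ and which lies in prescribed non-empty open sets at finitely many places. Put $U=X\setminus\{x\}$.

If $\operatorname{index}(X)=1$, any such $x$ works. Assume $\operatorname{index}(X)>1$. We choose $x$ so that (1) does not split.

*Case 1: $\operatorname{index}(X_v)>1$ for some $v$.* There is a class $L$ on $X_v$ with $\delta(L)\ne0$, by (2) if $v$ is finite and by [Witt] if $v$ is real. Choose $x$ in the open set of Lemma 4.1 for $L$ and $n=1$. By Lemma 1.1, the sequence (1) does not split over $k_v$, hence not over $k$.

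*Case 2: all local indices equal $1$.* Then $\delta=0$ over $k$, by the Hasse principle for Brauer groups. So the torsor $\operatorname{Pic}^1_X$ has points everywhere locally but has no rational point. We apply Manin's theorem, which uses the finiteness of the Tate–Shafarevich group ([Skorobogatov], Theorem 6.2.3). It gives a Brauer class on $\operatorname{Pic}^1_X$ which is a constant $\alpha_v\in\operatorname{Br}(k_v)$ over each completion, with $\alpha_v=0$ for almost all $v$ and
$$\textstyle\sum_v\operatorname{inv}_v\alpha_v\ne0.\tag{4}$$
Taking a primary component, we may assume that the class is $p$-primary for some prime $p$. Put $\mu=\mu_{p^\infty}$. Pull the class back to $X$ and lift it to $\beta\in H^2(X,\mu)$. The Kummer sequence gives
$$\beta_v-\alpha_v=L_v\otimes p^{-a_v}\in\operatorname{Pic}(X_v)\otimes\mathbb Q_p/\mathbb Z_p.$$
For each $v\mid p$, require $x$ to lie in the open set of Lemma 4.1 for $L_v$ and $n=p^{a_v}$.

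We claim that $\beta|_{U_v}=\alpha_v$ for every $v$. For $v\mid p$, the class $L_v$ is congruent modulo $p^{a_v}$ to a class which is torsion in $\operatorname{Pic}(U_v)$. So $L_v\otimes p^{-a_v}$ vanishes on $U_v$. For $v\nmid p$, the group $\operatorname{Pic}(U_v)$ has a $p$-divisible subgroup of finite index, so $\operatorname{Pic}(U_v)\otimes\mathbb Q_p/\mathbb Z_p=0$. This proves the claim.

Since $U$ is affine, $H^2(\bar U,\mu)=0$. Comparing Hochschild–Serre spectral sequences therefore gives an isomorphism
$$\ker\big(H^2(\pi_1(U)^{(\rm ab)},\mu)\to H^2(\Delta_U,\mu)\big)\xrightarrow{\ \sim\ }H^2(U,\mu),$$
and likewise over each $k_v$. A section $s$ of (1) would then induce a retraction $s^*:H^2(U,\mu)\to H^2(G_k,\mu)$ compatible with localisation. The class $s^*\beta\in\operatorname{Br}(k)$ would have localisations $\alpha_v$, and (4) would contradict the reciprocity law. Hence (1) does not split. ∎
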